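\documentclass[reqno,twoside]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Traces in $BD$ by continuous extension]{Traces of functions of bounded deformation by continuous extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the trace theorem and of the integration by parts formula for functions of bounded deformation on a bounded Lipschitz domain. The functions that are smooth near the boundary are dense in $BD$ for the norm topology, so the trace is obtained by continuous extension, as in Sobolev spaces. The trace inequality comes from testing the integration by parts formula with functions that are constant along a transversal direction.
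\end{abstract}

\maketitle

\section{Introduction}

An integrable vector field $u$ on an open set $\Om\subset\Rn$ has \emph{bounded deformation} if its strain $Eu=(Du+Du^T)/2$ is a finite measure. The space $BD(\Om)$ of such fields comes from perfect plasticity \cite{MSC,Suquet,TS}, and its theory is developed in \cite{Temam,ACDM}. Both boundary conditions and jumps are understood through the trace theorem: if $\Om$ is bounded and Lipschitz, each $u\in BD(\Om)$ has boundary values in $L^1(\partial\Om;\Rn)$ for which integration by parts is valid. Since $Eu$ does not control $Du$, this is not a special case of the trace theorem in $BV$.

For $\CC^1$ domains the result goes back to Suquet \cite{Suquet} and to Temam and Strang \cite{TS}. Babadjian \cite{B} pointed out gaps in their derivations of the full integration by parts formula and proved the theorem for Lipschitz domains. He first shows that a Lipschitz graph remains one when the axes are tilted, and estimates smooth fields by integrating along lines in each tilted frame. He then invokes the density of $\CC^\infty(\overline\Om;\Rn)$ for the strict convergence \cite{Temam}. The trace inequality does not by itself make the traces of a strictly convergent sequence converge. A second estimate, on boundary layers, is therefore combined with the weak* convergence of the measures $|Eu_k|$. Finally the local traces are glued, and the trace of a continuous field is identified by a further limit.

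Other proofs belong to more general theories. Dal Maso \cite{DM} obtains traces in the larger space $GBD$ as approximate limits. Breit, Diening and Gmeineder \cite{BDG} treat all $\mathbb C$-elliptic operators, by means of Poincar\'e inequalities and projections onto the kernel of the operator on balls approaching the boundary. On half-spaces, Gmeineder, Rai\c{t}\u{a} and Van Schaftingen \cite{GRVS} use an integral representation of Smith type. In the last two works, too, the trace extends the classical one by continuity for a strict convergence.

\medskip

Strict convergence is used because smooth functions are not dense for the norm: they cannot approximate the singular part of $Eu$. Our starting point is that there is no need to approximate it. All but an arbitrarily small part of $|Eu|$ lies in a compact subset of $\Om$, where $u$ can be left as it is, since compactly supported fields produce no boundary term. Near the boundary, the error made by mollifying $Eu$ is at most twice the small remaining mass. Thus
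\[
\CC^\infty(\overline\Om;\Rn)+BD_c(\Om)\quad\text{is dense in $BD(\Om)$ for the norm,}
\]
where $BD_c(\Om)$ is the subspace of compactly supported fields (Lemma \ref{lem:dense}). On this sum, integration by parts is just the divergence theorem. Our second observation is that the integration by parts formula \emph{implies} the trace inequality, with no smoothness assumption on $u$ (Lemma \ref{lem:est}). The theorem then follows by extending a bounded linear map from a dense subspace.

No strict or weak* convergence enters the proof, nor any tilted graph, slicing, boundary layer estimate, Poincar\'e inequality or gluing of traces. No theorem on $BV$ or $BD$ is quoted. Besides basic measure theory, we use partitions of unity, mollifiers, and the divergence theorem for $\CC^1$ fields on a Lipschitz domain.

\medskip

Several ingredients are borrowed. The idea of controlling $u\cdot\xi$ in the direction $\xi$, for a basis of transversal vectors $\xi$, is that of \cite{TS}. It was carried over to Lipschitz domains in \cite{B}, where the integration by parts formula also serves to characterize the trace. The smallness of $|Eu|$ near $\partial\Om$ is exploited in \cite{B} as well, following the $BV$ proof in \cite{EG}. Mollifying from inside the domain is the standard way to approximate Sobolev functions up to the boundary \cite[Section 4.2]{EG}. Trace bounds by duality with stress fields were obtained by Peretz and Segev \cite{PS} for integrable strains on $\CC^2$ domains. The closest relative of Lemma \ref{lem:dense} that we know is the norm density of compactly supported functions among $BV$ functions with zero trace \cite{PT,LS}. There the trace is already available, whereas here density is used to construct it.

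\medskip

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:trace} contains the whole proof. In Section \ref{sec:further} we check that the other properties of the boundary trace established in \cite{B} follow from the statement of the theorem, so that nothing is lost by changing the construction.

\section{Notation}\label{sec:notation}

\subsection{Vectors and matrices}

Vectors and matrices carry their Euclidean norms. The symmetric product $p\odot q:=(p\otimes q+q\otimes p)/2$ of $p,q\in\Rn$ satisfies
\[
(p\odot q)\xi\cdot\xi=(p\cdot\xi)(q\cdot\xi)\qquad\text{for all }\xi\in\Rn.
\]
For a unit vector $\xi$, we let $\pi_\xi$ be the orthogonal projection onto $\Pi_\xi:=\xi^\perp$.

\subsection{Sets}\label{sec:sets}

From now on $\Om\subset\Rn$ is a bounded open set with Lipschitz boundary, $\nu$ is its outer unit normal, and $\partial\Om$ carries the Hausdorff measure $\HH^{n-1}$. We call an open set $U$ a \emph{chart} if, in some orthonormal coordinates $x=(x',x_n)$,
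\[
\Om\cap U=D\cap U,\qquad D:=\{x\in\Rn: x_n<a(x')\},
\]
where $a:\R^{n-1}\to\R$ is $L$-Lipschitz for some $L$. Open subsets of charts are charts, and the assumption on $\Om$ means that the charts cover $\partial\Om$. Hence for every open set $V\supset\partial\Om$ there is a \emph{partition of unity in $V$}, by which we mean finitely many nonnegative functions $\theta_j\in\CC_c^\infty(U_j)$, where the $U_j\subset V$ are charts, such that $\sum_j\theta_j\le1$, with equality in a neighborhood of $\partial\Om$.

To a chart we attach the open cone $K:=\{\xi\in\Rn:\xi_n>L|\xi'|\}$. Every $\xi\in K$ satisfies
\begin{equation}\label{eq:cone}
\overline D-\xi\subset D,\qquad
\nu\cdot\xi\ge\frac{\xi_n-L|\xi'|}{\sqrt{1+L^2}}>0\quad\text{a.e. on }\partial\Om\cap U.
\end{equation}
Indeed, $x_n\le a(x')$ gives $x_n-\xi_n<a(x')-L|\xi'|\le a(x'-\xi')$, while $\nu=(-\nabla a,1)/\sqrt{1+|\nabla a|^2}$. The inclusion, applied to the positive multiples of $\xi$, shows that a line parallel to $\xi$ meets $\partial\Om\cap U=\partial D\cap U$ at most once.

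\subsection{Measures}

Integrable functions are identified with absolutely continuous measures, and $|\mu|$ is the variation of a finite Borel measure $\mu$. If $\mu$ is defined on $\Rn$, its projection on $\Pi_\xi$ is $(\pi_\xi)_\#\mu(A):=\mu(\pi_\xi^{-1}(A))$. Clearly
\begin{equation}\label{eq:proj}
|(\pi_\xi)_\#\mu|(\Pi_\xi)\le|\mu|(\Rn).
\end{equation}
Equality holds if $\mu$ is concentrated on a compact set on which $\pi_\xi$ is injective, because $\pi_\xi$ is then a homeomorphism of that set onto its image.

\subsection{Functions of bounded deformation}

A field $u\in L^1(\Om;\Rn)$ belongs to $BD(\Om)$ if there is a finite measure $Eu$ on $\Om$, with values in the symmetric matrices, such that
\begin{equation}\label{eq:def}
\int_\Om u\odot\nabla\varphi\,dx+\int_\Om\varphi\,dEu=0\qquad\text{for all }\varphi\in\CC^1_c(\Om).
\end{equation}
Its norm is $\|u\|_{BD(\Om)}:=\|u\|_{L^1(\Om)}+|Eu|(\Om)$. We write $u\in BD_c(\Om)$ if moreover $u$ vanishes outside a compact subset of $\Om$. For $\theta\in\CC^1(\Rn)$, replacing $\varphi$ by $\theta\varphi$ in \eqref{eq:def} shows that $\theta u\in BD(\Om)$ and
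\begin{equation}\label{eq:leibniz}
E(\theta u)=\theta\,Eu+u\odot\nabla\theta\qquad\text{in }\Om.
\end{equation}

\section{Trace on a Lipschitz boundary}\label{sec:trace}

Let us say that $g\in L^1(\partial\Om;\Rn)$ is a \emph{boundary value} of $u\in BD(\Om)$ if
\begin{equation}\label{eq:green}
\int_\Om u\odot\nabla\varphi\,dx+\int_\Om\varphi\,dEu=\int_{\partial\Om}\varphi\;g\odot\nu\,d\HH^{n-1}
\qquad\text{for all }\varphi\in\CC^1(\Rn).
\end{equation}
Two facts are immediate.
\begin{itemize}
\item[(a)] The pairs $(u,g)$ satisfying \eqref{eq:green} form a closed linear subspace of $BD(\Om)\times L^1(\partial\Om;\Rn)$. Indeed, for fixed $\varphi$ each term is linear and norm continuous.
\item[(b)] If $v\in\CC^\infty(\Rn;\Rn)$ and $w\in BD_c(\Om)$, then $v|_{\partial\Om}$ is a boundary value of $v+w$. For $v$ this is the divergence theorem. For $w$ the left-hand side of \eqref{eq:green} vanishes, by \eqref{eq:def} applied to $\chi\varphi$, where $\chi\in\CC_c^\infty(\Om)$ equals $1$ near $\supp w$.
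\end{itemize}

We first show that a boundary value, if it exists, satisfies the trace inequality.

\begin{lem}\label{lem:est}
There is a constant $C$, depending only on $\Om$, such that
\[
\|g\|_{L^1(\partial\Om)}\le C\|u\|_{BD(\Om)}
\]
whenever $g$ is a boundary value of $u\in BD(\Om)$.
\end{lem}

\begin{proof}
Fix a chart $U$, a nonnegative $\theta\in\CC_c^\infty(U)$ and a unit vector $\xi\in K$. Consider the real measures
\[
\lambda:=\theta\,(g\cdot\xi)(\nu\cdot\xi)\,\HH^{n-1}\res\partial\Om,
\qquad
\mu:=\big(E(\theta u)\xi\cdot\xi\big)\res\Om.
\]
For $\psi\in\CC^1_c(\Pi_\xi)$, the function $\varphi:=(\psi\circ\pi_\xi)\,\theta$ satisfies $\nabla\varphi\cdot\xi=(\psi\circ\pi_\xi)\,\nabla\theta\cdot\xi$. Insert it in \eqref{eq:green} and apply $M\mapsto M\xi\cdot\xi$ to both sides. By \eqref{eq:leibniz}, the result is
\[
\int\psi\circ\pi_\xi\,d\mu=\int\psi\circ\pi_\xi\,d\lambda.
\]
Thus $\lambda$ and $\mu$ have the same projection on $\Pi_\xi$. Since $\pi_\xi$ is injective on the compact set $\partial\Om\cap\supp\theta$, equality holds in \eqref{eq:proj} for $\lambda$, and so
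\[
\int_{\partial\Om}\theta\,|g\cdot\xi|\,|\nu\cdot\xi|\,d\HH^{n-1}
=|\lambda|(\Rn)\le|\mu|(\Rn)\le|E(\theta u)|(\Om).
\]
By \eqref{eq:cone}, $\nu\cdot\xi$ is bounded below by a positive constant on $\partial\Om\cap U$. Being open, the cone $K$ contains a basis of unit vectors $\xi_1,\dots,\xi_n$, and $p\mapsto\sum_i|p\cdot\xi_i|$ is a norm on $\Rn$. Summing over this basis and using \eqref{eq:leibniz}, we find $\|\theta g\|_{L^1(\partial\Om)}\le C_{U,\theta}\|u\|_{BD(\Om)}$. It remains to sum over a fixed partition of unity.
\end{proof}

Next we show that the fields in (b) are dense for the norm.

\begin{lem}\label{lem:dense}
For every $u\in BD(\Om)$ and $\eta>0$ there are $v\in\CC^\infty(\Rn;\Rn)$ and $w\in BD_c(\Om)$ such that
\[
\|u-v-w\|_{BD(\Om)}<\eta.
\]
If $u$ is continuous on $\overline\Om$, one can also require that $|u-v|<\eta$ on $\partial\Om$.
\end{lem}

\begin{proof}
{\bf Step 1.} Fix a chart $U$ and a nonnegative $\theta\in\CC_c^\infty(U)$. Choose a nonnegative $\rho\in\CC_c^\infty(K)$ with integral $1$, and let $\rho_\e:=\e^{-n}\rho(\cdot/\e)$. Extend the function $u$ and the measure $Eu$ by zero to $\Rn$, and set $v_\e:=\rho_\e*(\theta u)\in\CC_c^\infty(\Rn;\Rn)$. We claim that, for small $\e$,
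\begin{equation}\label{eq:commute}
Ev_\e=\rho_\e*(\theta\,Eu)+\rho_\e*(u\odot\nabla\theta)\qquad\text{in }\Om.
\end{equation}
For small $\e$ all three convolutions are supported in $U$, so we need only consider points $x\in\Om\cap U\subset D$. By \eqref{eq:cone}, $\rho_\e(x-\cdot)$ is then supported in $D$. Hence $\varphi:=\theta\,\rho_\e(x-\cdot)$ has compact support in $D\cap U\subset\Om$, and \eqref{eq:def} for this $\varphi$ is exactly \eqref{eq:commute} at $x$.

As $\e\to0$, the mollifications of the integrable functions $\theta u$ and $u\odot\nabla\theta$ converge to them in $L^1$. The measure $\theta\,Eu$ and its mollification each have total variation at most $\int_\Om\theta\,d|Eu|$. Subtracting \eqref{eq:commute} from \eqref{eq:leibniz}, we get by the triangle inequality
\begin{equation}\label{eq:error}
\limsup_{\e\to0}\|\theta u-v_\e\|_{BD(\Om)}\le2\int_\Om\theta\,d|Eu|.
\end{equation}

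If $u$ is continuous on $\overline\Om$, then $\theta u$ is uniformly continuous on $\overline D$, since $\overline D\cap U=\overline\Om\cap U$. For $x\in\overline D$, by \eqref{eq:cone}, $v_\e(x)$ is an average of $\theta u$ over points of $D$ at distance $O(\e)$ from $x$. As both functions vanish outside $U$ for small $\e$, it follows that $v_\e\to\theta u$ uniformly on $\partial\Om$.

\medskip

{\bf Step 2.} Choose a compact set $S\subset\Om$ with $2|Eu|(\Om\setminus S)<\eta$, and a partition of unity $(\theta_j)$ in $V:=\Rn\setminus S$, as in Section \ref{sec:sets}. Let $v_{j,\e}$ be the functions given by Step 1 for $\theta=\theta_j$, and put
\[
v^\e:=\sum_jv_{j,\e},\qquad w:=\Big(1-\sum_j\theta_j\Big)u\in BD_c(\Om).
\]
Since $u-v^\e-w=\sum_j(\theta_ju-v_{j,\e})$, estimate \eqref{eq:error} gives
\[
\limsup_{\e\to0}\|u-v^\e-w\|_{BD(\Om)}\le2|Eu|(\Om\setminus S)<\eta.
\]
If $u$ is continuous on $\overline\Om$, then also $v^\e\to\sum_j\theta_ju=u$ uniformly on $\partial\Om$. We take $v:=v^\e$ with $\e$ small.
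\end{proof}

The trace theorem, in the form of \cite[Theorem 3.2]{B}, now follows.

\begin{thm}\label{thm:trace}
If $\Om\subset\Rn$ is open and bounded and has Lipschitz boundary, then for each $u\in BD(\Om)$ there is exactly one $\gamma(u)\in L^1(\partial\Om;\Rn)$ such that
\[
\int_\Om u\odot\nabla\varphi\,dx+\int_\Om\varphi\,dEu=\int_{\partial\Om}\varphi\;\gamma(u)\odot\nu\,d\HH^{n-1}
\qquad\text{for all }\varphi\in\CC^1(\Rn).
\]
The map $\gamma:BD(\Om)\to L^1(\partial\Om;\Rn)$ is linear and continuous, and $\gamma(u)=u|_{\partial\Om}$ whenever $u\in BD(\Om)\cap\CC^0(\overline\Om;\Rn)$.
\end{thm}

\begin{proof}
Let $v_k$ and $w_k$ be given by Lemma \ref{lem:dense} with $\eta=1/k$. By (b), $g_k:=v_k|_{\partial\Om}$ is a boundary value of $u_k:=v_k+w_k$. By (a) and Lemma \ref{lem:est},
\[
\|g_k-g_l\|_{L^1(\partial\Om)}\le C\|u_k-u_l\|_{BD(\Om)}\le C(1/k+1/l).
\]
So $(g_k)$ has a limit $\gamma(u)$ in $L^1(\partial\Om;\Rn)$, which by (a) is a boundary value of $u$. The difference of two boundary values of $u$ is a boundary value of $0$, and vanishes by Lemma \ref{lem:est}. Hence $\gamma$ is well defined. It is linear by (a) and continuous by Lemma \ref{lem:est}. If $u$ is continuous on $\overline\Om$, we may assume that $|u-g_k|<1/k$ on $\partial\Om$, whence $\gamma(u)=u|_{\partial\Om}$.
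\end{proof}

\section{Strict continuity and pointwise values of the trace}\label{sec:further}

The two results below are Propositions 3.4 and 3.5 of \cite{B}, where they are derived from intermediate steps of the construction. We deduce them from Theorem \ref{thm:trace}. The first follows from a standard cut-off argument.

\begin{prop}\label{prop:strict}
Suppose that $u_k\to u$ strictly in $BD(\Om)$, that is, $u_k\to u$ in $L^1(\Om;\Rn)$, $Eu_k\rightharpoonup Eu$ weakly* as measures on $\Om$, and $|Eu_k|(\Om)\to|Eu|(\Om)$. Then $\|\gamma(u_k)-\gamma(u)\|_{L^1(\partial\Om)}\to0$.
\end{prop}

\begin{proof}
Let $\chi\in\CC_c^\infty(\Om;[0,1])$. By (b), the fields $u_k-u$ and $(1-\chi)(u_k-u)$ have the same trace. The continuity of $\gamma$ and \eqref{eq:leibniz} give
\begin{align*}
\limsup_{k\to\infty}\|\gamma(u_k-u)\|_{L^1(\partial\Om)}
&\le C\limsup_{k\to\infty}\int_\Om(1-\chi)\,d\big(|Eu_k|+|Eu|\big)\\
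&\le2C\int_\Om(1-\chi)\,d|Eu|.
\end{align*}
The last step uses the convergence of the total masses and the lower semicontinuity inequality $\int\chi\,d|Eu|\le\liminf_k\int\chi\,d|Eu_k|$. Now let $\chi$ increase to $1$ on $\Om$.
\end{proof}

The second comes from another choice of test function. We write $B_r$ for the open ball of radius $r$ centered at the point $x$ under consideration.

\begin{prop}\label{prop:point}
If $u\in BD(\Om)$, then $\HH^{n-1}$-a.e. $x\in\partial\Om$ satisfies
\[
\lim_{r\to0}\frac1{r^n}\int_{\Om\cap B_r}|u(y)-\gamma(u)(x)|\,dy=0.
\]
\end{prop}

\begin{proof}
For $\HH^{n-1}$-a.e. $x\in\partial\Om$ we have, as $r\to0$,
\[
m(r):=\int_{\partial\Om\cap B_r}|\gamma(u)-\gamma(u)(x)|\,d\HH^{n-1}+|Eu|(\Om\cap B_r)=o(r^{n-1}).
\]
For the first term this is Lebesgue's differentiation theorem on $\partial\Om$. For the second we use the following consequence of \cite[Theorem 2.56]{AFP}: if a positive Radon measure $\mu$ on $\Rn$ vanishes on a Borel set $A$, then $\mu(B_r)=o(r^{n-1})$ at $\HH^{n-1}$-a.e. $x\in A$.

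Fix such a point $x$, a chart $U\ni x$ and a unit vector $\xi\in K$. Given $h\in\CC_c^\infty(B_r)$ with $|h|\le1$, set
\[
H(y):=\int_0^\infty h(y-t\xi)\,dt.
\]
Then $H$ is smooth, $\nabla H\cdot\xi=h$ and $|H|\le2r$. A point $y\in\supp H$ has the form $z+t\xi$ with $z\in B_r$ and $t\ge0$, so that
\[
y_n-a(y')\ge t(\xi_n-L|\xi'|)-(1+L)r.
\]
Therefore $\overline D\cap\supp H\subset B_{cr}$, where $c:=1+(1+L)/(\xi_n-L|\xi'|)$. For small $r$, pick $\theta\in\CC_c^\infty(U)$ equal to $1$ on $B_{cr}$. Then $\overline\Om\cap\supp(\theta H)\subset B_{cr}$. Apply Theorem \ref{thm:trace} to $u-\gamma(u)(x)$ with $\varphi=\theta H$, and apply $M\mapsto M\xi\cdot\xi$ to both sides. This yields
\[
\int_\Om h\,\big(u-\gamma(u)(x)\big)\cdot\xi\,dy\le2r\,m(cr)=o(r^n).
\]
We conclude by taking the supremum over $h$ and summing over a basis of unit vectors $\xi\in K$.
\end{proof}

\begin{rem}
Theorem \ref{thm:trace} and Proposition \ref{prop:point} are the only facts about boundary traces used in \cite[Section 4]{B}. The construction given there of one-sided Lebesgue limits on countably $\HH^{n-1}$-rectifiable sets therefore applies without change.
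\end{rem}

\end{document}
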